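\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}
\newcounter{steps}[thm]
\newcommand{\step}{\par\medskip\noindent\refstepcounter{steps}\emph{Step \arabic{steps}.}\ }

\newcommand{\on}{\operatorname}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Ss}{\on{SS}}
\newcommand{\CC}{\on{CC}}
\newcommand{\AS}{\on{AS}}
\newcommand{\AC}{\on{AC}}
\newcommand{\Div}{\on{div}}
\newcommand{\cyl}{\on{cyl}}
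\newcommand{\Tor}{\on{Tor}}
\newcommand{\pr}{\on{pr}}
\newcommand{\ol}{\overline}
\newcommand{\heart}{\heartsuit}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Supports and multiplicities in the non-holonomic $b$-function lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Raskin, pushforward and pullback of $D$-modules preserve holonomic defect. We strengthen this for every coherent input. The singular support of the output lies in a single closed set of the expected dimension, and the output has a finite characteristic cycle, which can be computed by reduction modulo $p$. On affine spaces, multiplicities satisfy a B\'ezout inequality whose constant is optimal for every kernel and every value of the defect.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Our subject is the singular support of a $D$-module obtained from a coherent one by pushforward and pullback. Following \cite{raskin}, a $D$-module on a smooth variety $X$ has \emph{holonomic defect $\delta$} if each of its coherent submodules has singular support of dimension at most $\dim X+\delta$. Theorem 2.5.1 of \cite{raskin} says that the operations preserve this condition.

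The output of an operation is often not coherent, and that theorem constrains its coherent submodules one at a time. It allows their multiplicities to be unbounded, and their singular supports to sweep out a dense subset of the cotangent bundle. Our main result, Theorem \ref{t:main}, controls all of them at once. If a $D$-module $\sG$ on a smooth variety $Y$ is obtained by any finite sequence of operations from a coherent complex of holonomic defect $\delta$, then:
\begin{enumerate}
\item $\sG$ is coherent modulo holonomic defect $\delta-1$, so it has a characteristic cycle of dimension $\dim Y+\delta$;
\item the singular supports of all coherent submodules of $\sG$ lie in one closed subset of $T^*Y$ of dimension at most $\dim Y+\delta$.
\end{enumerate}
For $\delta=0$, the first statement is Bernstein's theorem that holonomicity is preserved, whereas preservation of defect only gives a union of holonomic modules.

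\subsection{A limit formula}

The cycle in (1) is not a function of the characteristic cycle of the input, already for connections on $\bG_m$. We show that its alternating sum over cohomological degrees is a function of a finer, non-conic cycle $\AC$, defined by reduction modulo $p$ as in \cite{kontsevich}.

The basic case is the embedding $j$ of $U=\{f\neq 0\}$ into a smooth variety. For any coherent $M$ on $U$, Theorem \ref{t:limit} gives:
\[
\CC(j_*M)=\lim_{\lambda\to 0}\ \lambda\cdot\lim_{\sigma\to 0}\big(\AC(M)+\sigma\, d\log f\big).
\]
There is a parallel formula for the whole singular support of $j_*M$, which in particular is closed.

The model is Ginzburg's formula \cite[Theorem 3.2]{ginzburg}, which requires $M$ to be regular holonomic. Kudomi and Takeuchi \cite{kt} have formulas of this kind for certain irregular holonomic modules. Here we assume only coherence. The role of the $b$-function is played by the $p$-curvature of $f^s$, which involves $s$ only through $s^p-s$ and so does not distinguish one integer from another.

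\subsection{Multiplicities}

As an application, we make the preservation of defect quantitative. Let $A_n$ be the Weyl algebra. Pushforward and pullback along polynomial maps, localization, and Fourier transform all have the form $M\mapsto K\otimes^L_{A_n}M$ up to shift, for a holonomic $A_{m+n}$-module $K$. If $M$ is finitely generated of holonomic defect $\delta$, Theorem \ref{t:bezout} gives:
\[
\sum_i e_{m+\delta}\big(\Tor_i^{A_n}(K,M)\big)\leq e_{m+\delta,\,n-\delta}(K)\cdot e_{n+\delta}(M).
\]
Here $e_d$ is the Bernstein multiplicity in dimension $d$, and $e_{a,b}$ is a mixed multiplicity. Equality holds when $M$ is moved into generic position, so the constant is optimal for every $K$ and every $\delta$. The theorem also allows non-holonomic $K$.

For example, if $f$ is a polynomial of degree $\nu$, we obtain the sharp bound:
\[
e_{n+\delta}(M_f)\leq\Big(1+\nu\sum_{i=0}^{n-\delta-1}(\nu-1)^i\Big)\,e_{n+\delta}(M).
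\]
Bernstein's counting argument \cite{bernstein}, which offers another route to (1), gives the constant $(\nu+1)^{n+\delta}$; for $\delta=0$ this is the bound used in \cite{kmsz}. Thus the correct exponent of $\nu$ is the codimension of the singular support, and not its dimension.

\subsection{Notation}

The ground field $k$ has characteristic zero. Varieties are reduced, separated and of finite type, and smooth ones are taken to be equidimensional. We write $D(X)$ for the derived category of $D$-modules, $D(X)^{\heart}$ for its heart, and $\phi_*$, $\phi^!$, $\otimes^!$ for the usual operations.

A \emph{chart} of $X$ is an affine open $U\subset X$ with a closed embedding $i:U\to\bA^n$. On a singular variety, holonomic defect is tested on the modules $i_*(\sG|_U)$. By Bernstein's inequality, only the zero module has holonomic defect $-1$.

For $X$ smooth and $\sG\in D(X)^{\heart}$, we let $\Ss(\sG)$ be the union of the singular supports of the coherent submodules of $\sG$. If $\sG$ is coherent and $\dim\Ss(\sG)\leq d$, then $\CC_d(\sG)$ is the $d$-dimensional part of its characteristic cycle.

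\subsection{Acknowledgements}

The use of $f^s$ and of the shift $s\mapsto s+1$ comes from \cite{bernstein}, \cite{ginzburg} and \cite{raskin}. For holonomic modules, independence of the characteristic variety from $s$ is found in \cite{maisonobe}. Arithmetic supports are due to Kontsevich \cite{kontsevich}, who anticipated Lemma \ref{l:cone} and recorded the $p$-curvature of $x^s$. The proofs of Lemmas \ref{l:cone} and \ref{l:mult} follow Bitoun \cite{bitoun}. Hilbert functions in two variables for Weyl algebras are studied in \cite{dl}.

\section{Arithmetic support}

\subsection{}

This section recalls the support of a $D$-module modulo $p$ and compares it with the singular support. Apart from a normalization suited to non-holonomic modules, the material is that of \cite{kontsevich} and \cite{bitoun}.

\subsection{Cycles and limits}

Cycles have rational coefficients. If $\sE$ is a coherent sheaf with support of dimension $\leq d$, we write $[\sE]_d$ for its $d$-cycle.

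Let $Z$ be an irreducible subvariety. For a regular function $g$, let $\Div_gZ$ be the divisor of $g$ on $Z$, or $0$ if $g|_Z=0$. For a morphism $\mu$, not necessarily proper, let $\mu_\circ Z$ be $\ol{\mu(Z)}$ multiplied by the degree of $Z$ over it, or $0$ if the dimension drops. Both operations extend additively and preserve effective cycles. We have:
\begin{align}
\Div_g\mu_\circ Z&\geq\mu_\circ\Div_{g\circ\mu}Z &&\text{if $Z$ is effective,}\label{eq:proj}\\
[\sE/g\sE]_d&=\Div_g[\sE]_{d+1} &&\text{if $g$ is injective on $\sE$.}\label{eq:div}
\end{align}
For the first, compactify $\mu|_Z$, use the projection formula, and discard the effective contribution of the boundary. The second is \cite[Lemma A.2.7]{fulton}.

Let $T^\circ\subset T$ be open, and let $Z_\sigma$ be the family of fibers of a closed subset of $T^\circ\times\bG_m$. We define $\lim_{\sigma\to0}Z_\sigma$ by taking the closure in $T\times\bA^1$ and intersecting with $\{\sigma=0\}$. For a family of cycles, we take the closure and apply $\Div_\sigma$.

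In particular, let $f$ be a function on a smooth variety $X$, and let $U=\{f\neq0\}$. For a closed subset or cycle $Z$ of $T^*U$, translation in the fibers defines a closed subset or cycle of $T^*X$:
\[
\Lambda_fZ=\lim_{\sigma\to0}\,(Z+\sigma\,d\log f).
\]
If $Z$ is given on $T^*X$, we first restrict it to $T^*U$. The operation $\Lambda_f$ preserves inclusions, is additive on cycles, and does not increase dimension.

\subsection{Reduction modulo $p$}

A smooth variety $X$ and a coherent $D$-module $M$ on it have models $X_R$ and $M_R$ over some finitely generated subring $R\subset k$. Here $D_{X_R}$ is the enveloping algebra of the tangent Lie algebroid. Any two models agree after enlarging $R$.

Generic freeness applies to finitely generated modules over a positively filtered $R$-algebra whose associated graded is commutative of finite type: apply it to the associated graded of a good filtration. So we may assume that models are $R$-flat, and that any given short exact sequence of coherent modules remains exact after base change.

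A \emph{reduction} is a homomorphism from $R$ to an algebraically closed field $\kappa$ of characteristic $p>2$. A statement holds \emph{for general $\kappa$} if, for some sufficiently large $R$, it holds for every reduction. Equalities and inclusions of closed subsets or cycles defined over $k$ can be checked for general $\kappa$, so we do not distinguish such objects from their reductions.

By \cite[Lemma 1.3.2]{bmr}, the formulas $\iota(g)=g^p$ for functions and $\iota(v)=v^p-v^{[p]}$ for vector fields define a Frobenius-semilinear isomorphism $\iota$ from functions on $T^*X_\kappa$ to the center of $D_{X_\kappa}$. The latter algebra is finite over its center. Through $\iota$, we regard $M_\kappa$ as a coherent sheaf on $T^*X_\kappa$.

\begin{defin}
The \emph{arithmetic support} $\AS(M)$ is the support of this sheaf. If its dimension is $\leq d$, the \emph{arithmetic cycle} is $\AC_d(M)=p^{-d}[M_\kappa]_d$.
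\end{defin}

These depend on $\kappa$, and each assertion about them is meant for general $\kappa$.

\begin{lem}\label{l:formal}
\begin{enumerate}
\item In a short exact sequence, $\AS$ of the middle term is the union of those of the outer terms, and $\AC_d$ is additive.
\item $\AS$ and $\AC$ commute with open restriction, isomorphisms of varieties, and external products.
\item If $i:X\to Y$ is a closed embedding of smooth varieties of codimension $c$, then $\AS(i_*M)$ and $\AC_{d+c}(i_*M)$ are the pullbacks of $\AS(M)$ and $\AC_d(M)$ along $T^*Y|_X\to T^*X$.
\item $\AS$ and $\AC$ are equivariant for the affine symplectic group, acting on $A_n$ and on $T^*\bA^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are immediate. For (3), take local coordinates with $X=\{y_1=\dots=y_c=0\}$. Then $i_*M=M[\partial_1,\dots,\partial_c]$. Modulo $p$, this is killed by $y_1^p,\dots,y_c^p$, and over the center it is a sum of $p^c$ copies of $M_\kappa[\partial_1^p,\dots,\partial_c^p]$. Part (4) holds because $\iota(\ell)=\ell^p$ for every affine-linear $\ell$ when $p>2$.
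\end{proof}

\subsection{Comparison with singular support}

Let $\lambda\in\bG_m$ act on $T^*X$ by dilating the fibers.

\begin{lem}\label{l:cone}
For $M$ coherent, $\dim\AS(M)=\dim\Ss(M)$. If this dimension is $\leq d$, then:
\[
\Ss(M)=\lim_{\lambda\to0}\lambda\cdot\AS(M),\qquad
\CC_d(M)=\lim_{\lambda\to0}\lambda\cdot\AC_d(M).
\]
\end{lem}

\begin{proof}
We can take $X$ affine. Spread out a good filtration $F$ of $M$ so that its associated graded is flat. Then $\on{gr}^FM_\kappa=(\on{gr}^FM)_\kappa$. The filtration $F'_r=F_{pr}$ makes $M_\kappa$ a filtered module, through $\iota$, over the ring of functions on $T^*X_\kappa$ filtered by degree in the fibers.

For homogeneous $g$, the symbol of $\iota(g)$ is $g^p$. So $\on{gr}^{F'}M_\kappa$ has a finite filtration whose subquotients add up to the pushforward of $\on{gr}^FM_\kappa$ under the absolute Frobenius. This pushforward preserves coherence and supports, and multiplies $d$-cycles by $p^d$. Hence $F'$ is good, and $\on{gr}^{F'}M_\kappa$ has support $\Ss(M)$ and cycle $p^d\CC_d(M)$.

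The Rees module of $F'$ is a coherent sheaf on $T^*X_\kappa\times\bA^1$ without $\lambda$-torsion. Its fiber at $\lambda\neq0$ is $M_\kappa$ dilated by $\lambda$, and its fiber at $0$ is $\on{gr}^{F'}M_\kappa$. This proves the first formula. The limit of each component of $\AS(M)$ is non-empty, as it meets the zero section, and so has the dimension of that component. The second formula now follows from \eqref{eq:div}.
\end{proof}

\section{Uniform defect}

\subsection{}

We now define a condition lying between coherence and holonomic defect, and prove that the operations preserve it. Everything comes from the limit formula, Theorem \ref{t:limit}. The results of \cite{raskin} are not used.

\subsection{Definitions}

Fix $\delta\geq0$.

\begin{defin}
A module $\sG\in D(X)^{\heart}$ is \emph{almost coherent of defect $\delta$} if it has a coherent submodule $\sG_0$ of holonomic defect $\delta$ such that $\sG/\sG_0$ has holonomic defect $\delta-1$.
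\end{defin}

For $X$ smooth, we then set $\AC(\sG)=\AC_{\dim X+\delta}(\sG_0)$, and likewise for $\CC(\sG)$. These do not depend on $\sG_0$. For a bounded complex with almost coherent cohomology, we take alternating sums.

\begin{defin}
An $A_n$-module $G$ is \emph{dominated in defect $\delta$} if there are $r\geq0$ and a finitely generated $A_{n+r}$-module $Q$ of holonomic defect $\delta$ such that
\[
\AS(G'\boxtimes\sO_{\bA^r})\subset\AS(Q)
\]
for each finitely generated $G'\subset G$.\footnote{The ring $R$ implicit in this inclusion may depend on $G'$, but $r$ and $Q$ may not.}
\end{defin}

Both conditions pass to submodules, quotients and extensions. For the first, intersect with $\sG_0$, take its image, or lift generators; this also shows that $\AC$ is additive. For the second, use Lemma \ref{l:formal}(1). In the case of an extension, first make the two values of $r$ equal by external products with $\sO$, and then add the two modules $Q$.

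\begin{defin}
A bounded complex of $A_n$-modules is \emph{admissible} if its cohomology modules satisfy both conditions. A bounded complex $\sF\in D(X)$ has \emph{uniform defect $\delta$} if $i_*(\sF|_U)$ is admissible for every chart.
\end{defin}

A coherent complex of holonomic defect $\delta$ has uniform defect $\delta$.

\subsection{}

We can now state the main theorem.

\begin{thm}\label{t:main}
Let $\phi:X\to Y$ be a morphism of varieties, and let $\sF\in D(X)$ and $\sG\in D(Y)$ have uniform defect $\delta$.
\begin{enumerate}
\item $\phi_*\sF$ and $\phi^!\sG$ have uniform defect $\delta$. If $\sF'\in D(X)$ has uniform defect $\epsilon$, then $\sF\otimes^!\sF'$ has uniform defect $\delta+\epsilon$.
\item Suppose $X$ and $Y$ are smooth. Then $\AC(\phi_*\sF)$ and $\CC(\phi_*\sF)$ are determined by $\phi$ and $\AC(\sF)$. Likewise, $\AC(\phi^!\sG)$ and $\CC(\phi^!\sG)$ are determined by $\phi$ and $\AC(\sG)$.
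\end{enumerate}
\end{thm}

The proof is in \S\ref{ss:elem}--\ref{ss:general}. Passing to filtered colimits recovers the preservation of holonomic defect under $\phi_*$ and $\phi^!$. Here is a consequence stated purely in characteristic zero.

\begin{cor}\label{c:main}
Let $\sG\in D(Y)^{\heart}$ be obtained from a coherent complex of holonomic defect $\delta$ by finitely many pushforwards, pullbacks, tensor products with holonomic complexes, and passages to cohomology modules or subquotients. Then $\sG$ is almost coherent of defect $\delta$. If $Y$ is smooth, then:
\[
\dim\ol{\Ss(\sG)}\leq\dim Y+\delta.
\]
\end{cor}

\begin{proof}
By the theorem, $\sG$ has uniform defect $\delta$. It is the union of its coherent submodules and $Y$ is covered by finitely many charts, so it is almost coherent.

For the second claim, let $G=i_*(\sG|_U)$ in a chart, dominated by $Q$. Lemma \ref{l:cone} gives $\Ss(G')\times\bA^r\subset\Ss(Q)$ for each finitely generated $G'\subset G$. The right side is closed and independent of $G'$, so $\dim\ol{\Ss(G)}\leq n+\delta$. Finally, $\Ss(G)$ is the preimage of $\Ss(\sG|_U)$ under $T^*\bA^n|_U\to T^*U$, a bundle of relative dimension $n-\dim Y$.
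\end{proof}

\begin{example}
The module $M=A_2/A_2(x\partial_x-y)$ has holonomic defect $1$, and:
\[
M/xM=\bigoplus_{j\geq0}A_1/A_1(y-j).
\]
This is not coherent, and its singular support is not closed. It has holonomic defect $0$, yet its singular support is dense in $T^*\bA^1$. So holonomic defect alone does not bound the closure. External products with $A_{\delta-1}$ show that, for $\delta\geq1$, the corollary would be false with $\delta-2$ in place of $\delta-1$ in the definition of almost coherence.
\end{example}

\subsection{Affine open embeddings}

Let $f$ be a function on a smooth variety $X$, and let $j:U=\{f\neq0\}\to X$ be the embedding.

\begin{thm}\label{t:limit}
Let $M$ be a coherent $D$-module on $U$ with $\dim\Ss(M)\leq d=\dim X+\delta$. For every sufficiently large coherent submodule $M'\subset j_*M$, we have:
\begin{equation}\label{eq:limit}
\AS(M')=\Lambda_f\AS(M),\qquad\AC_d(M')=\Lambda_f\AC_d(M).
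\end{equation}
Consequently, $j_*M$ is almost coherent of defect $\delta$, the set $\Ss(j_*M)$ is closed, and:
\[
\Ss(j_*M)=\lim_{\lambda\to0}\lambda\cdot\Lambda_f\AS(M),\qquad
\CC(j_*M)=\lim_{\lambda\to0}\lambda\cdot\Lambda_f\AC(M).
\]
\end{thm}

\begin{proof}
\step
Suppose \eqref{eq:limit} is known. If $M'\subset M''$ are both large, then $\AC_d(M''/M')=0$. So $j_*M/M'$ has holonomic defect $\delta-1$, and the remaining assertions follow from Lemma \ref{l:cone}.

To prove \eqref{eq:limit}, we may take $X$ affine and pass to global sections. Choose finitely many generators $m_i$ of $M$ over $D_U$, and put $M_N=\sum_iD_Xf^{-N}m_i$. These submodules increase and exhaust $M$. By Lemma \ref{l:formal}(1), it is enough to treat $M'=M_N$ for all $N\gg0$.

\step
Let $P=f^sM[s]$. This is the twist of $M[s]$ by the automorphism $\theta_s$ of $D_U[s]$ that fixes functions and sends a vector field $v$ to $v+s\,v(f)/f$. The formula $t(f^sm(s))=f^s\cdot fm(s+1)$ defines a $D_X$-linear bijection $t$ of $P$, with $ts=(s+1)t$. Put:
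\[
L=\sum_iD_X[s]f^sm_i\subset P.
\]
Then $tL\subset L$ and $P=\bigcup_rt^{-r}L$. We claim that $L/(s+N)L\simeq M_N$ for $N\gg0$.

The kernels of the operators $s+N$ on $L/tL$ are submodules whose sum is direct. Since $L/tL$ is Noetherian, they vanish for all $N$ beyond some $N_0$. The map $t^r$ identifies $t^{-r}L/t^{-r+1}L$ with $L/tL$ and carries $s+N$ to $s+N+r$. So for $N>N_0$, the operator $s+N$ is injective on $P/L$. It follows that $L/(s+N)L$ embeds into $P/(s+N)P$. Setting $s=-N$ identifies the latter with $M$, and the image is $M_N$.

\step
Choose a model $M_R$ generated by the $m_i$, and define $L_R\subset P_R$ and $t$ by the same formulas. As $k$ is flat over $R$, the module $L_R$ is a model of $L$.

After localizing $R$, the finitely generated $D_{X_R}[s]$-module $L_R/tL_R$ is $R$-flat. Then $P_R/L_R$ is $R$-flat as well, since it has an exhaustive filtration with subquotients isomorphic to $L_R/tL_R$ over $R$. Therefore $L_\kappa\to P_\kappa$ is injective for every reduction. In particular, $f$ and $s+N$ act injectively on $L_\kappa$, and $L_\kappa[f^{-1}]=P_\kappa$.

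\step
Extend $\iota$ by $s\mapsto s$, so that $L_\kappa$ becomes a coherent sheaf on $T^*X_\kappa\times\bA^1$. We compute it over $U$.

For a function $g$, Jacobson's formula gives $(v+g)^p=v^p+g^p+v^{p-1}(g)$. Hence $\theta_s(\iota(v))=\iota(v)+s^p(v(f)/f)^p+sc$ for a function $c$ independent of $s$. Now $\theta_1$ is conjugation by $f$, which fixes the center. This determines $c$, and we find:
\[
\theta_s(\iota(v))=\iota(v)+(s^p-s)\,\iota\big(v(f)/f\big).
\]
So $P_\kappa$ is the image of the constant family $M_\kappa[s]$ under the automorphism
\[
(x,\xi,s)\mapsto\big(x,\ \xi+(s^p-s)\,d\log f,\ s\big)
\]
of $T^*U_\kappa\times\bA^1$.

\step
Since $L_\kappa$ has no $f$-torsion, its support and its $(d+1)$-cycle are the closures of those of $P_\kappa$. The map $s\mapsto\sigma=s^p-s$ is \'etale, so pullback along it commutes with closure. Thus the support of $L_\kappa$ and the cycle $p^{-d}[L_\kappa]_{d+1}$ are the pullbacks of the closed families that define $\Lambda_f\AS(M)$ and $\Lambda_f\AC_d(M)$.

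Every integer $s=-N$ lies over $\sigma=0$. By \eqref{eq:div}, the sheaf $L_\kappa/(s+N)L_\kappa$ therefore has support $\Lambda_f\AS(M)$ and cycle $p^d\Lambda_f\AC_d(M)$. For $N>N_0$, it is the reduction of a model of $M_N$.
\end{proof}

\begin{example}
Let $M$ be generated by $e^{1/x^r}$ on $\bG_m$, with $r\geq1$. Then $\CC(M)$ is the zero section, while $\AC(M)$ is the curve $x^{r+1}\xi=-r$. This curve is fixed by $\Lambda_x$, so $\CC(j_*M)$ is the divisor of $x^{r+1}\xi$.
\end{example}

\subsection{Preservation of uniform defect}\label{ss:elem}

We turn to Theorem \ref{t:main}, beginning with four exact operations on modules over Weyl algebras. Each of them preserves almost coherence and, separately, domination. Each acts on $\AC$ by an additive map. Write $\Delta=A_1/A_1z$.

\smallskip
(a) \emph{Transport by an automorphism of $\bA^n$ or by an affine symplectic transformation.} This is covered by Lemma \ref{l:formal}.

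\smallskip
(b) \emph{External product}, under which defects add. The quotient of $G\boxtimes H$ by $G_0\boxtimes H_0$ is an extension of $(G/G_0)\boxtimes H$ by $G_0\boxtimes(H/H_0)$, and these have smaller defect. If $Q$ and $Q'$ dominate the factors, then $Q\boxtimes Q'$ dominates the product.

\smallskip
(c) \emph{Localization $G\mapsto G_f$.} Apply Theorem \ref{t:limit} to $G_0$ and to the finitely generated submodules of $G/G_0$. This shows that $G_f$ is almost coherent, with cycle $\Lambda_f\AC(G)$. Next, suppose $Q$ dominates $G$, and let $Q'\subset Q_f$ be a large finitely generated submodule. Any finitely generated $G''\subset G_f$ lies in $G'_f$ for some finitely generated $G'\subset G$. The same theorem gives:
\[
\AS(G''\boxtimes\sO_{\bA^r})\subset\Lambda_f\AS(G'\boxtimes\sO_{\bA^r})\subset\Lambda_f\AS(Q)=\AS(Q').
\]

\smallskip
(d) \emph{Cancellation $G\boxtimes\Delta\mapsto G$.} Almost coherence and the cycle are handled by Kashiwara's equivalence and Lemma \ref{l:formal}(3). If $Q$ dominates $G\boxtimes\Delta$, then its Fourier transform in $z$ dominates $G\boxtimes\sO_{\bA^1}$. So it dominates $G$, with $r+1$ in place of $r$.

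\subsection{}\label{ss:affine}

Call an admissible complex \emph{null} if its cycle $\AC$ vanishes. Admissible complexes and null complexes are closed under shifts and cones. We claim that $\phi_*$ and $\phi^!$ preserve both classes when $\phi:\bA^m\to\bA^n$ is a polynomial map.

Such a map factors through its graph as a composite of coordinate embeddings, an automorphism, and coordinate projections. Pushforward along a coordinate embedding and pullback along a projection are instances of (b). For the embedding $i$ of $\{z=0\}$, the complex $i_*i^!G$ is the fiber of $G\to G_z$, so $i^!$ is covered by (c) and (d). Up to shift, $i^!G$ is the cone of $z$, while pushforward along the $z$-axis is the cone of $\partial_z$. These differ by a Fourier transform, and the claim follows.

Local cohomology $R\Gamma_Z$ along $Z=\{f_1=\dots=f_r=0\}$ also preserves both classes, by iterating (c). Explicitly:
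\[
\AC(R\Gamma_ZG)=(1-\Lambda_{f_1})\cdots(1-\Lambda_{f_r})\AC(G).
\]

\subsection{}

Now let $\phi:X\to Y$ be a morphism of affine varieties, with closed embeddings $i_X$ and $i_Y$ into affine spaces. Extend $\phi$ to a polynomial map $\psi$. Then:
\[
i_{Y*}\phi_*=\psi_*i_{X*},\qquad i_{X*}\phi^!=R\Gamma_X\psi^!i_{Y*}.
\]
So $\phi_*$ and $\phi^!$ preserve the complexes that are admissible, or null, in the given embeddings. Taking $\phi$ to be the identity, we see that these conditions do not depend on the embedding.

\subsection{}\label{ss:general}

Finally, let $\phi$ be arbitrary. Given an affine open $V\subset Y$, choose a finite affine cover of $\phi^{-1}(V)$, with intersections $U_I$. By the \v Cech resolution, $(\phi_*\sF)|_V$ is a finite iterated extension of shifts of the pushforwards of the $\sF|_{U_I}$.

Given an affine open $U\subset X$, cover it by finitely many affine opens, each mapping into an affine open of $Y$. Then $(\phi^!\sG)|_U$ is likewise built from the pushforwards to $U$ of the $(\phi^!\sG)|_{U_I}$. In both cases we are reduced to morphisms of affine varieties. Over $U$, a tensor product is an external product followed by pullback to the diagonal. This proves Theorem \ref{t:main}(1).

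The same argument shows that being null in every chart is preserved by $\phi_*$ and $\phi^!$. On a smooth variety, this condition says that $\AC$ vanishes, by Lemma \ref{l:formal}. If $\AC(\sF_1)=\AC(\sF_2)$, we apply this to $\sF_1\oplus\sF_2[1]$, and similarly for pullback. Together with Lemma \ref{l:cone}, this proves (2). \qed

\section{Multiplicity bounds}

\subsection{}

In this section, we bound the multiplicities whose finiteness was just established. They are degrees of arithmetic cycles, so the limit formula turns the problem into one of intersection theory.

\subsection{Mixed multiplicities}

Let $V$ and $W$ be affine spaces, with projective completions $\ol V$, $\ol W$ and hyperplane classes $h_V$, $h_W$. For an $(a+b)$-cycle $Z$ on $V\times W$, put $\deg_{a,b}Z=h_V^ah_W^b\cdot[\ol Z]$.

\begin{lem}\label{l:deg}
Let $Z$ be effective.
\begin{enumerate}
\item If $Z'$ is a $c$-cycle on an affine space $W'$, then $\deg_{a,b+c}(Z\times Z')=\deg_{a,b}Z\cdot\deg Z'$, computed on $V\times(W\times W')$.
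\item Pushforward $\mu_\circ$ along a linear map in the $W$ variables does not increase $\deg_{a,b}$.
\item For a polynomial $g$ on $W$, we have $\deg_{a,b-1}\Div_gZ\leq\deg g\cdot\deg_{a,b}Z$.
\item For a family of effective cycles, $\deg_{a,b}\lim Z_\sigma\leq\deg_{a,b}\ol{Z_\sigma}$ for general $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Slice $Z$ by a general affine subspace of codimension $a$ in $V$, and push forward to $W$. By the projection formula, the resulting $b$-cycle has degree $\deg_{a,b}Z$. General slicing commutes with products and with $\mu_\circ$. This reduces (1) and (2) to the familiar case $V=0$. In (3) and (4), one computes on $\ol V\times\ol W$ and discards effective cycles at infinity, whose bidegrees are non-negative.
\end{proof}

Now let $K$ be a finitely generated module over $A_{m+n}=A_m\otimes A_n$, with $\dim\Ss(K)\leq d$. Let $B$ and $B'$ be the Bernstein filtrations of the two factors, and let $K_0$ be a finite-dimensional generating subspace. Put $K_{r,r'}=B_rB'_{r'}K_0$. The \emph{mixed multiplicities} of $K$ are defined by the following identity, for positive integers $r$ and $r'$:
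\[
\lim_{N\to\infty}N^{-d}\dim K_{Nr,Nr'}=\sum_{a+b=d}e_{a,b}(K)\frac{r^a\,r'^{\,b}}{a!\,b!}.
\]
With only one factor, this is the Bernstein multiplicity $e_d$.

\begin{lem}\label{l:mult}
The limit exists and has this form. Moreover, $e_{a,b}(K)=\deg_{a,b}\AC_d(K)$, computed on $V\times W=T^*\bA^m\times T^*\bA^n$.
\end{lem}

\begin{proof}
Spread out $K$ and its generators. The modules $\bigoplus K_{r,r'}/K_{r-1,r'}$ and $\bigoplus K_{r,r'}/K_{r,r'-1}$ are finitely generated over the bigraded Rees algebra of $A_{m+n}$. That algebra has polynomial associated graded for the order filtration, so after one localization both modules are $R$-flat. Then all $K_{r,r'}$ and $K/K_{r,r'}$ are flat, and $\dim K_{r,r'}$ is unchanged by reduction.

Over $\kappa$, the Rees algebra is finite over the central subalgebra generated by the $p$th powers of its generators. So $\bigoplus K_{pr,pr'}$ defines a coherent sheaf on $\ol V\times\ol W$. It extends $K_\kappa$ and has no sections supported at infinity. For large $r$ and $r'$, the dimension of $K_{pr,pr'}$ is the value of its Hilbert polynomial, whose part of degree $d$ is:
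\[
p^d\sum_{a+b=d}\deg_{a,b}\AC_d(K)\frac{r^a\,r'^{\,b}}{a!\,b!}.
\]
This computes the limit along multiples of $p$, which suffices because $\dim K_{Nr,Nr'}$ increases with $N$.
\end{proof}

For an $A_n$-module $G$ that is almost coherent of defect $\delta$, we set $e_{n+\delta}(G)=e_{n+\delta}(G_0)=\deg\AC(G)$.

\subsection{The B\'ezout inequality}

We make an $A_{m+n}$-module into an $(A_m,A_n)$-bimodule using the anti-automorphism $x\mapsto x$, $\partial\mapsto-\partial$ of $A_n$. Let $H$ be the affine symplectic group of $T^*\bA^n$.

\begin{thm}\label{t:bezout}
Let $K$ be a finitely generated $A_{m+n}$-module of holonomic defect $\epsilon$, and let $M$ be an $A_n$-module that is almost coherent of defect $\delta\leq n$. Put $a=m+\delta+\epsilon$ and $b=n-\delta$.
\begin{enumerate}
\item The $A_m$-modules $\Tor^{A_n}_i(K,M)$ are almost coherent of defect $\delta+\epsilon$, and:
\[
\sum_ie_a\big(\Tor^{A_n}_i(K,M)\big)\leq e_{a,b}(K)\cdot e_{n+\delta}(M).
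\]
\item Extend scalars to $k(H)$, and replace $M$ by its transport $gM$ under the generic element of $H$. Then equality holds, and the terms with $i>0$ vanish.
\end{enumerate}
\end{thm}

\begin{rem}
The module $A_n/A_n(\partial_1,\dots,\partial_b)$ has $e_{n+\delta}=1$. So for each $K$ and $\delta$, the constant $e_{a,b}(K)$ is the smallest one that is valid over all extensions of $k$. This is what we mean by optimal.
\end{rem}

\subsection{One variable}

Let $V$ and $W'$ be cotangent bundles of affine spaces, and let $W=W'\times T^*\bA^1$, with $z$ the coordinate on $\bA^1$. Let $\pi:V\times W\to V\times W'$ be the projection. For a cycle $C$ on $V\times W'$, let $\cyl(C)$ be its product with the line $\{z=0\}\subset T^*\bA^1$.

Define an additive operator $\rho^-$ on cycles by sending an irreducible variety of the form $\cyl(C)$ to $C$, and all other irreducible varieties to $0$. Put $\rho^+=\rho^-\Lambda_z$. Both operators preserve effective cycles.

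\begin{lem}\label{l:one}
Let $Z$ be an effective $(a+c)$-cycle on $V\times W$, with $c\geq1$.
\begin{enumerate}
\item $\rho^+Z\geq\pi_\circ\Div_zZ$.
\item $\deg_{a,c-1}(\rho^+Z+\rho^-Z)\leq\deg_{a,c}Z$.
\item Suppose $Z=\AC(G)$ with $G$ almost coherent. Then $G/zG$ and $\ker(z|_G)$ are almost coherent of the same defect, and there is an effective cycle $E$ with:
\[
\AC(G/zG)=\rho^+Z-E,\qquad\AC(\ker(z|_G))=\rho^-Z-E.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), we may take $Z$ irreducible. If $z|_Z=0$, then $\rho^+Z$ and $\Div_zZ$ vanish, and (2) follows from Lemma \ref{l:deg}(1). Assume $z|_Z\neq0$, so that $\rho^-Z=0$.

The map $\mu(w,u)=(w+u\,dz,\,uz)$ sends $Z\times\bA^1$ birationally to the total space of the family $Z+\sigma\,d\log z$. By \eqref{eq:proj}:
\[
\Lambda_zZ\geq\mu_\circ\Div_{uz}(Z\times\bA^1)=Z+\cyl(\pi_\circ\Div_zZ).
\]
This gives (1). It also gives $\Lambda_zZ\geq Z+\cyl(\rho^+Z)$, since $Z$ is not of the form $\cyl(C)$.

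For $\sigma\neq0$, the closure of $Z+\sigma\,d\log z$ is the pushforward of $\Div_{uz-\sigma}(Z\times\bA^1)$ under the linear map $(w,u)\mapsto w+u\,dz$. The polynomial $uz-\sigma$ has degree $2$, so Lemma \ref{l:deg} gives $\deg_{a,c}\Lambda_zZ\leq2\deg_{a,c}Z$. Subtracting $\deg_{a,c}Z$ proves (2).

For (3), Kashiwara's equivalence gives an exact sequence:
\[
0\to\ker(z|_G)\boxtimes\Delta\to G\to G_z\to(G/zG)\boxtimes\Delta\to0.
\]
Almost coherence follows from \S\ref{ss:elem}. Let $G''$ be the image of the middle map, and put $E=\rho^-\AC(G'')$. The two formulas result from applying $\rho^-\AC$ to the two short exact sequences involving $G''$.
\end{proof}

\subsection{}

We now iterate this lemma.

\begin{proof}[Proof of Theorem \ref{t:bezout}]
\step
Write $V=T^*\bA^m$, $W=T^*\bA^n$, and $Z=\AC(K)\times\AC(M)$. This is the cycle of $K\boxtimes M$ on $V\times(W\times W)$. By Lemmas \ref{l:deg} and \ref{l:mult}:
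\[
\deg_{a,2n}Z=e_{a,b}(K)\,e_{n+\delta}(M).
\]

The complex $K\otimes^L_{A_n}M$ is the Koszul complex of $K\boxtimes M$ for the $2n$ commuting operators $x_i'-x_i''$ and $\partial_i'+\partial_i''$, where the primes indicate the two copies of $A_n$. After a linear symplectic transformation of $W\times W$, these are coordinates $z_1,\dots,z_{2n}$ on the base. Let $\rho_j^\pm$ be the operators attached to $z_j$.

\step
For a bounded complex $C$ with almost coherent homology, put $\Pi(C)=\sum_i\AC(H_iC)q^i$. The module $H_i(\on{Cone}(z))$ is an extension of $\ker(z|_{H_{i-1}C})$ by $H_iC/zH_iC$. By Lemma \ref{l:one}(3), $\Pi(\on{Cone}(z))$ equals $(\rho^++q\rho^-)\Pi(C)$ minus $(1+q)$ times a polynomial with effective coefficients. A Koszul complex is an iterated cone, so:
\begin{equation}\label{eq:morse}
\Pi(K\otimes^L_{A_n}M)+(1+q)E(q)=(\rho^+_{2n}+q\rho^-_{2n})\cdots(\rho^+_1+q\rho^-_1)Z,
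\end{equation}
where $E(q)$ has effective coefficients. At $q=1$, the right side has degree at most $\deg_{a,2n}Z$ by Lemma \ref{l:one}(2). This proves (1).

\step
For (2), it is enough to examine a single reduction, since multiplicities do not depend on it. Any finitely generated subring of $k(H)$ lies in a ring $R[H][\gamma^{-1}]$, where $R\subset k$ and $\gamma$ is nonzero in every reduction of $R$. So we may fix $R\to\kappa$ and specialize $g$ to any point of a dense open subset of $H(\kappa)$.

Let $\tau(x,\xi)=(x,-\xi)$, and put $Z_1=\AC(K)$ and $Z_2=V\times\tau g\AC(M)$. In $V\times W$, the first cycle has dimension $a+b$ and the second has codimension $b$. The group $H$ acts transitively on $W$ and on $\ol W\setminus W$. By Kleiman's theorem \cite[Theorem 2(i)]{kleiman}, valid in any characteristic, a fiber product with a general translate over a homogeneous space is empty or has the expected dimension. Apply this to $Z_1$, and to the parts of the boundary of $\ol{Z_1}$ lying over the two orbits.

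For general $g$, we find that $\ol{Z_1}$ and $\ol{Z_2}$ meet properly in $\ol V\times\ol W$, and that their intersection at infinity has dimension less than $a$. Therefore:
\[
\deg\pr_{V\circ}(Z_1\cdot Z_2)=h_V^a\cdot[\ol{Z_1}]\cdot[\ol{Z_2}]=e_{a,b}(K)\,e_{n+\delta}(M).
\]

\step
Now take $Z=\AC(K)\times g\AC(M)$. Reduction to the diagonal identifies $Z_1\cdot Z_2$ with $\Div_{z_{2n}}\cdots\Div_{z_1}Z$. Indeed, since the intersection is proper, an intermediate component on which the next $z_j$ vanishes cannot meet the common zero locus. By Lemma \ref{l:one}(1) and \eqref{eq:proj}:
\[
\rho^+_{2n}\cdots\rho^+_1Z\geq\pr_{V\circ}(Z_1\cdot Z_2).
\]

So the constant term on the right of \eqref{eq:morse} already has degree $\deg_{a,2n}Z$. The other coefficients are then effective of degree zero, and vanish. On the left, this forces $E(q)=0$ and $\AC(\Tor_i)=0$ for $i>0$. The constant term is therefore $\AC(\Tor_0)$, which proves (2).
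\end{proof}

\subsection{Localization}

We compute the constant for the operation to which the $b$-function lemma applies.

\begin{cor}\label{c:loc}
Let $f$ be a polynomial of degree $\nu\geq1$ on $\bA^n$. Let $M$ be almost coherent of defect $\delta\leq n$, and put $b=n-\delta$. Then:
\[
e_{n+\delta}(M_f)\leq\Big(1+\nu\sum_{i=0}^{b-1}(\nu-1)^i\Big)\,e_{n+\delta}(M),
\]
with the convention $0^0=1$. The constant is optimal for all $n$, $\nu$ and $\delta$.
\end{cor}

\begin{proof}
The kernel $K$ is the localization at $f$ of the diagonal bimodule. By Theorem \ref{t:limit}, it is holonomic, and $\AC(K)$ is the limit of:
\[
Z_\sigma=\{x=x',\ \xi+\xi'=\sigma\,d\log f\}.
\]
To compute $\deg_{2n-b,b}\ol{Z_\sigma}$, we confine $(x,\xi)$ to a general affine subspace $P$ of dimension $b$, and impose $b$ general affine-linear equations on $(x',\xi')$. With $u=\sigma/f$, we are counting the solutions in $P\times\bA^1$ of:
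\[
uf-\sigma=0,\qquad\ell_i+ug_i=0\quad(1\leq i\leq b),
\]
where $\deg\ell_i\leq1$ and $\deg g_i\leq\nu-1$.

Compactify $P\times\bA^1$ to the scroll $S=\on{Proj}\on{Sym}(\sO(1)\oplus\sO(\nu-1))$ over $\bP^b$. Let $\eta$ be its tautological class and $h$ the hyperplane class of $\bP^b$. The first equation is a section of $\eta+h$ and the others are sections of $\eta$. These classes are globally generated, so the number of isolated solutions, with multiplicity, is at most the intersection number \cite[\S12.2]{fulton}:
\[
\eta^b(\eta+h)=\sum_{i=0}^b(\nu-1)^i+\sum_{i=0}^{b-1}(\nu-1)^i=1+\nu\sum_{i=0}^{b-1}(\nu-1)^i.
\]
By Lemma \ref{l:deg}(4), this bounds $e_{2n-b,b}(K)$, and Theorem \ref{t:bezout} gives the inequality.

For optimality, take $f=1+\sum x_j^\nu$. Its zero locus is smooth, so by Lemma \ref{l:formal} the cycle $\AC(K)$ is a sum of two conormal bundles. One is that of the diagonal, which contributes $1$. The other is $\{x=x',\ f=0,\ \xi+\xi'\in\kappa\,df\}$. It contributes the number of solutions of $f=0$ and $\ell_i+ug_i=0$.

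Since $b\leq n$, the space $P$ projects injectively to $\bA^n$. So the $\ell_i+ug_i$ are general in the span of the affine-linear functions on $P$ and the $ux_j^{\nu-1}$. This linear system has no base point on the divisor $\{f=0\}$ of $S$. There are therefore exactly $\nu\,\eta^bh$ solutions, none at infinity. Thus $e_{2n-b,b}(K)$ equals the stated constant, and Theorem \ref{t:bezout}(2) applies.
\end{proof}

\subsection{Projective varieties}

We end with a bound on ordinary characteristic cycles, for which we do not determine the best constant. For $X$ smooth and projective, measure degrees of cycles on $T^*X$ using a fixed projective embedding of its fiberwise completion.

\begin{cor}
For a morphism $\phi:X\to Y$ of smooth projective varieties, there is a constant $C$ such that
\[
\sum_i\deg\CC(H^i\phi_*\sF)\leq C\deg\CC(\sF)
\]
for every $\delta$ and every coherent $\sF\in D(X)^{\heart}$ of holonomic defect $\delta$. The same holds for $\phi^!$.
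\end{cor}

\begin{proof}
First, $\deg\CC=\deg\AC$. By Lemma \ref{l:cone}, it suffices to see that the limit of $\lambda\cdot\ol{\AC}$ has no component at infinity. The map $([\xi:w],\lambda)\mapsto[\xi:\lambda w]$ is regular near infinity and carries the closed family into $\ol{\AC}$. So the limit meets infinity inside the boundary of $\ol{\AC}$, which has smaller dimension.

Next, fix a chart $i:U\to\bA^n$. The map $T^*\bA^n|_U\to T^*U$ has a section. For $\sG$ almost coherent, each of $\AC(\sG|_U)$ and $\AC(i_*(\sG|_U))$ is therefore the preimage of the other under a fixed morphism. Applying B\'ezout's theorem to the graphs, each of their degrees is bounded by a multiple of the other, with constants independent of $\sG$ and $\kappa$.

It remains to bound Bernstein multiplicities in finitely many charts. There, \S\ref{ss:affine}--\ref{ss:general} compute $\phi_*$ and $\phi^!$ by a fixed finite sequence of cones and operations (a)--(d), with (b) used only for $\sO$ and $\Delta$. Total multiplicity is subadditive under cones and is unchanged by (b) and (d). By Theorem \ref{t:bezout}, it grows by at most a constant factor under (a) and (c).
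\end{proof}

\begin{thebibliography}{KMSZ}

\bibitem[Ber]{bernstein}
J.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[Bit]{bitoun}
T.~Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. \textbf{215} (2019), 779--818.

\bibitem[BMR]{bmr}
R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008), 945--991.

\bibitem[DL]{dl}
C.~D\"onch and A.~Levin, \emph{Computation of bivariate characteristic polynomials of finitely generated modules over Weyl algebras}, arXiv:1212.1833.

\bibitem[Ful]{fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gin]{ginzburg}
V.~Ginzburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986), 327--402.

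\bibitem[Kle]{kleiman}
S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KMSZ]{kmsz}
M.~Katzman, L.~Ma, I.~Smirnov and W.~Zhang, \emph{$D$-module and $F$-module length of local cohomology modules}, arXiv:1609.01643.

\bibitem[Kon]{kontsevich}
M.~Kontsevich, \emph{Holonomic $\mathcal D$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009), 1--25.

\bibitem[KT]{kt}
K.~Kudomi and K.~Takeuchi, \emph{On characteristic cycles of irregular holonomic $D$-modules}, arXiv:2503.10090.

\bibitem[Mai]{maisonobe}
P.~Maisonobe, \emph{Filtration relative, l'id\'eal de Bernstein et ses pentes}, arXiv:1610.03354.

\bibitem[Ras]{raskin}
S.~Raskin, \emph{A generalization of the $b$-function lemma}, arXiv:1611.04940.

\end{thebibliography}

\end{document}
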